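\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Rd}{\mathrm{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HHom}{\mathbf{Hom}}
\newcommand{\EExt}{\mathbf{Ext}}

\begin{document}

\begin{center}
{\LARGE\bf Constructible Sheaves and Dimension Shifting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Nori's theorem that the higher Ext functors are
effaceable on constructible sheaves, with his hypotheses on the
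coefficients. Over a field, the theorem says that the constructible derived
category of a variety is the bounded derived category of constructible
sheaves. The proof covers a sheaf supported on a hypersurface by a pull-back
from an affine space of lower dimension, and then inducts on the degree of
Ext. Nori's other effaceability theorems are obtained afterwards.
\end{abstract}

\section*{Introduction}

A theorem of Beilinson \cite{Be} identifies the constructible derived
category of a variety with the bounded derived category of perverse sheaves.
Nori \cite{No} proved the same for ordinary constructible sheaves. Since
injective resolutions leave the constructible category, one has to show that
a higher Ext group can be annihilated by passing to a larger sheaf that is
still constructible. Our purpose is to give a simpler proof of this.

We work in the generality of \cite{No}. Varieties, subvarieties and morphisms
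are over a fixed field $k\subset\C$. Let $R$ be a ring, and let $Sh(X)$ be
the category of sheaves of left $R$-modules on $X(\C)$ with its classical
topology. Let $\N$ be a strictly full Abelian subcategory of $R$-modules.
Thus $\N$ is closed under kernels, cokernels and finite sums, but possibly
not under submodules or extensions. A sheaf is \emph{weakly constructible} if
it is locally constant on each member of a finite partition of $X$ into
locally closed subvarieties. It is \emph{constructible} if moreover its
stalks lie in $\N$. The constructible sheaves form a full Abelian subcategory
$C(X)$ of $Sh(X)$.

Let $T$ be an additive functor on $C(X)$. A monomorphism $a:F\to G$ in $C(X)$
\emph{kills} $T(F)$ if $T(a)=0$, and $T$ is \emph{effaceable} if $T(F)$ can be
killed for every $F$. The main theorem is the following.

\begin{mainthm}[{\cite[Theorem~3]{No}}]
Let $X$ be a variety.
\begin{enumerate}
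\item[\rm(a)] Let $R$ be commutative, and let $P$ be a weakly constructible
sheaf on $X$ with finitely generated projective stalks. Then
$\Ext^q_{Sh(X)}(P,\cdot)$ is effaceable on $C(X)$ for each $q>0$.
\item[\rm(b)] Suppose $R$ is a field and $\N$ consists of the finite
dimensional vector spaces. Then the natural map from the Yoneda group
$\Ext^q_{C(X)}(P,F)$ to $\Ext^q_{Sh(X)}(P,F)$ is bijective for all
$P,F\in C(X)$ and $q\geq0$. Hence $D^b(C(X))$ is equivalent to the category
$D^b_c(X)\subset D^b(Sh(X))$ of complexes with constructible cohomology.
\end{enumerate}
\end{mainthm}

Nori reaches Theorem~1 through the next result. We shall not need it for that
purpose, and will recover it at the end.

\begin{mainthm}[{\cite[Theorems~1 and~2]{No}}]
Let $R$ and $\N$ be arbitrary, and let $F\in C(X)$.
\begin{enumerate}
\item[\rm(a)] If $X=\A^n$, then $F$ embeds in some $G\in C(X)$ with
$\Hh^q(X,G)=0$ for all $q>0$.
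\item[\rm(b)] For any $X$, there is a monomorphism in $C(X)$ that kills
$\Hh^q(X,F)$ for all $q>0$.
\end{enumerate}
\end{mainthm}

The remaining effaceability theorems also have a quick proof, which replaces
the spectral sequence argument of \cite[3.11]{No}.

\begin{mainthm}[{\cite[Theorems~4 and~5]{No}}]
Let $R$ and $\N$ be as in Theorem~1(b), let $f:X\to Y$ be a morphism, and let
$P\in C(X)$. For $q>0$, the sheaf-valued functors $\Rd^qf_*$ and
$\EExt^q(P,\cdot)$ are effaceable on $C(X)$.
\end{mainthm}

The proof of Theorem~1 in \cite{No} starts from the constant sheaf on $\A^n$,
that is, from Theorem~2(a). It passes to constant sheaves on affine
varieties, then on all varieties by a Mayer--Vietoris induction, then to
local systems, and then to ``elementary'' sheaves. Finally an arbitrary $P$
is filtered by direct summands of elementary sheaves. Two of these steps use
the constructibility of direct images under open immersions, which is
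obtained from Whitney stratifications. The later treatments known to us
follow this plan: Barrett \cite{Ba} in positive characteristic, and Tubach
\cite{Tu} and Ruimy--Tubach \cite{RT} for Nori motives and Hodge modules.

We induct instead on the statement of Theorem~1(a) for \emph{all} $P$ on
$\A^n$. The induction hypothesis then takes care of every pull-back $\pi^*Q$
under a suitable projection $\pi:\A^n\to\A^{n-1}$. If $P$ is supported on a
hypersurface that is finite over $\A^{n-1}$, there is an exact sequence
$$
0\longrightarrow K\longrightarrow \pi^*\pi_*P\longrightarrow P
\longrightarrow 0 ,
$$
which reduces $\Ext^q(P,\cdot)$ to $\Ext^{q-1}(K,\cdot)$. The sheaf $K$ may
be more complicated than $P$, but the degree has dropped, and that suffices.
The generic part of $P$ is handled by Noether normalisation. This removes the
need for Theorem~2, for the Mayer--Vietoris argument, for elementary sheaves
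and their filtration theorem, and for Whitney stratifications
(\cite[2.4, 3.4--3.6, 3.9, 3.10]{No}).

This induction is our contribution. Its two main tools are Nori's, and both
are proved in full below. Proposition~1.1 is implicit in \cite[\S2]{No},
where it comes from a construction on $\A^2\times\A^{n-1}$ and a base change
theorem on a compactification. We obtain the same extension
(cf.\ \cite[2.3]{No} and \cite[\S3]{Ba}) as the cone of an adjunction map,
and get base change by restricting to a disc. Extensions of this kind already
occur, at the generic point, in \cite[\S2.1]{Be}. Lemma~2.3 is the push-out
argument of \cite[3.8]{No}. We also note that a pull-back of a finite direct
image appears in \cite[3.10]{No}, where the variety is shrunk until that
sheaf is locally constant. The reduction of the case $q=1$ to a cokernel of
Hom groups is as in \cite[3.2(b)]{No}, credited there to Srinivas.

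Sections~1 and~2 contain the proof of Theorem~1. Theorems~2 and~3 are proved
in Section~3.

\section{Projections of affine space}

For an open inclusion $j:U\to X$ we write $F[U]=j_!j^*F$. From general sheaf
theory \cite[Chapter~II]{KS} we use proper base change and homotopy
invariance. The latter says, for the projection $p:Z\times\mathbb{R}^m\to Z$,
that $\mathrm{id}\to\Rd p_*p^*$ is an isomorphism and that every locally
constant sheaf on the product is a pull-back from $Z$. We also use two
elementary facts.
\begin{enumerate}
\item[(F1)] A sheaf on $[0,1]$ or $[0,\infty)$ that is zero at $0$ and
constant elsewhere has no cohomology. Indeed, it is the kernel of the map
from a constant sheaf onto its stalk at $0$.
\item[(F2)] If $f$ is a finite morphism, then $f_*$ is exact,
$(f_*F)_y=\bigoplus_{f(x)=y}F_x$, and $f_*$ preserves weak constructibility.
For the last point, partition the target so that over each part the reduced
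preimage is finite \'etale and $F$ is locally constant on it. This is
possible by Noetherian induction, the characteristic being zero.
\end{enumerate}

\begin{prop}
Let $n>0$, let $F\in C(\A^n)$, and let $W\subsetneq\A^n$ be Zariski closed.
There are a linear projection $\pi:\A^n\to\A^{n-1}$, finite on $W$, and a
monomorphism $F\to H$ in $C(\A^n)$ such that $\pi_*H$ is constructible and
$\Rd^q\pi_*H=0$ for $q>0$.
\end{prop}

\begin{proof}
Choose a non-empty hypersurface $V\supset W$ outside which $F$ is locally
constant. Choose linear coordinates in which an equation of $V$ is monic in
the last variable, and let $\pi$ forget that variable. Then $\pi|V$ is finite
and surjective. Put $A=F[\A^n-V]$. By Lemma~1.2 below, $\Rd\pi_*A=E[-1]$ for
a constructible sheaf $E$. Let $H$ be a cone of the composite
$$
\epsilon:\ \pi^*E[-1]=\pi^*\Rd\pi_*A\longrightarrow A\longrightarrow F
$$
of the counit and the inclusion. Then $H$ is a sheaf, and there is an exact
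sequence $0\to F\to H\to\pi^*E\to0$. By homotopy invariance, $\Rd\pi_*$ turns
the counit into an isomorphism. Hence
$$
\Rd\pi_*H\cong\operatorname{Cone}(\Rd\pi_*A\to\Rd\pi_*F)
\cong\Rd\pi_*(F/A)=(\pi|V)_*(F|V),
$$
which is a constructible sheaf by (F2).

It remains to see that $H$ is constructible. It is weakly constructible,
because an extension of locally constant sheaves on a manifold is locally
constant. Given $x\in\C^n$, let $\gamma$ be the segment joining $x$ to a
nearest point of $V$ in the same fibre of $\pi$. The stalk $\epsilon_x$
factors through $\Rd\Gamma(\gamma,A)$, which is zero by (F1), or trivially if
$x\in V$. So $H_x\cong F_x\oplus E_{\pi(x)}$ lies in $\N$. This proves the
proposition, granted Lemma~1.2.
\end{proof}

\begin{lem}
With $\pi$, $V$ and $A$ as above, $\Rd^q\pi_*A$ is zero for $q\neq1$ and
constructible for $q=1$.
\end{lem}

\begin{proof}
Fix $y\in\C^{n-1}$. The roots of a monic polynomial are bounded in terms of
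its coefficients. So there is a closed disc $D$ with
$V\cap(B\times\C)\subset B\times D$ for all small compact neighbourhoods $B$
of $y$. Lemma~1.3 below and proper base change give
\begin{equation}
\begin{split}
(\Rd^q\pi_*A)_y&=\varinjlim_B\Hh^q(B\times\C,A)
=\varinjlim_B\Hh^q(B\times D,A)\\
&=\Hh^q(y\times D,A)=\Hh^q(y\times\C,A).
\end{split}
\end{equation}
A homeomorphism of $\C$ carries the fibre $V_y$ to $\{1,\dots,m\}$, where
$m\geq1$. By Lemma~1.3, the last group in (1) may then be computed on
$[1,m]$. There $A$ is a direct sum of constant sheaves on the intervals
$(i,i+1)$, extended by zero. So the group vanishes for $q\neq1$, and for
$q=1$ it is a sum of $m-1$ stalks of $A$, hence in $\N$.

Partition $\A^{n-1}$ into finitely many smooth subvarieties $S$ over which
$(V\cap\pi^{-1}S)_{\mathrm{red}}$ is finite \'etale. The proof of (1) also
works with base $S$, so the formation of $\Rd^1\pi_*A$ commutes with
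restriction to $S$. Over a small ball $B\subset S(\C)$ around $y$, the set
$V$ is a disjoint union of graphs of continuous functions. Thus
$(B\times\C,V\cap(B\times\C))$ is homeomorphic over $B$ to
$B\times(\C,V_y)$. By homotopy invariance, $A$ becomes a pull-back from the
second factor. By (1), $\Rd^1\pi_*A$ is constant on $B$.
\end{proof}

\begin{lem}
Let $B$ be a compact Hausdorff space and $D\subset\C$ a non-empty compact
convex set. If a sheaf $A$ on $B\times\C$ is locally constant outside
$B\times D$, then $\Hh^q(B\times\C,A)\to\Hh^q(B\times D,A)$ is bijective for
all $q$.
\end{lem}

\begin{proof}
We must show that $A'=A[B\times(\C-D)]$ has no cohomology. The map
$\rho:B\times\C\to[0,\infty)$ given by the distance to $D$ is proper, and
over $(0,\infty)$ it is a trivial bundle with fibre $B\times S^1$. By
homotopy invariance and proper base change, each $\Rd^q\rho_*A'$ is zero at
$0$ and constant elsewhere. Now (F1) shows that
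$\Rd\Gamma([0,\infty),\Rd\rho_*A')=0$.
\end{proof}

\section{The effaceability of Ext}

\begin{notation}
Fix a commutative ring $\Lambda$ over which $R$ is an algebra. For Theorem~1
we take $\Lambda=R$. The choice $\Lambda=\Z$ will give Theorem~2(b), where
$R$ need not be commutative. Unadorned $\otimes$, $\Hom$ and $\Ext$ are taken
over $\Lambda$. A \emph{test sheaf} is a weakly constructible sheaf of
$\Lambda$-modules with finitely generated projective stalks. Adapting a term
of \cite{No}, we call a test sheaf $P$ on $X$ \emph{$q$-admissible} if
$\Ext^q(P,\cdot)$ is effaceable on $C(X)$.
\end{notation}

We shall use the following observation.
\begin{enumerate}
\item[$(*)$] Let $T'\to T\to T''$ be an exact sequence of functors on $C(X)$,
with $T'$ effaceable. If $T''(F)$ can be killed, then so can $T(F)$.
\end{enumerate}
Indeed, if $F\to G$ kills $T''(F)$ and $G\to G'$ kills $T'(G)$, the composite
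kills $T(F)$. In particular, $q$-admissibility is preserved by extensions.

Theorem~1(a) is the case $\Lambda=R$ of the next statement. Its proof refers
to two lemmas, which follow it.

\begin{thm}
Every test sheaf $P$ on a variety $X$ is $q$-admissible for all $q>0$.
\end{thm}

\begin{proof}
Cover $X$ by affine opens $U_1,\dots,U_r$, and filter $P$ by the subsheaves
$P[U_1\cup\dots\cup U_i]$. The $i$-th quotient has zero stalks outside $U_i$.
It therefore has the form $j_!f^*Q$, where $j:U_i\to X$ is the inclusion,
$f:U_i\to\A^n$ is a closed immersion, and $Q$ is a test sheaf on $\A^n$. By
$(*)$ and Lemma~2.3(b), we may assume $X=\A^n$.

We use induction on $n$ and, for fixed $n$, induction on $q$. For $n=0$, $P$
is a projective module and there is nothing to prove. Let $n>0$, and choose a
hypersurface $W$ such that $P$ is locally constant on $U=\A^n-W$. It suffices
to show that $P[U]$ and $P'=P/P[U]$ are $q$-admissible.

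\medskip\noindent\emph{Step 1: pull-backs.}
Let $F\in C(\A^n)$, and take $\pi$ and $F\to H$ from Proposition~1.1. Any
test sheaf $Q$ on $\A^{n-1}$ is $q$-admissible, by induction on $n$.
Lemma~2.3(a), applied to $(\pi^*,\pi_*)$, shows that $\Ext^q(\pi^*Q,H)$ can
be killed. Composing with $F\to H$, we obtain:
\begin{enumerate}
\item[$(\dagger)$] For each $F\in C(\A^n)$ there is a linear projection
$\pi$, finite on $W$, such that $\Ext^q(\pi^*Q,F)$ can be killed for every
test sheaf $Q$ on $\A^{n-1}$.
\end{enumerate}

\noindent\emph{Step 2: the sheaf $P[U]$.}
The constant sheaf $\Lambda$ on $\A^n$ is a pull-back under every $\pi$, so
it is $q$-admissible by $(\dagger)$. Since $U$ is affine of dimension $n$,
there is a finite morphism $f:U\to\A^n$. If $j:U\to\A^n$ is the inclusion,
then $P[U]=j_!(j^*P\otimes f^*\Lambda)$, which is $q$-admissible by
Lemma~2.3(b).

\medskip\noindent\emph{Step 3: the sheaf $P'$.}
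Fix $F\in C(\A^n)$ and take $\pi$ from $(\dagger)$. As $P'$ is supported on
$W$, (F2) shows that $\pi_*P'$ is a test sheaf. Put $L=\pi^*\pi_*P'$. The
stalk at $x$ of the counit $L\to P'$ is the projection
$$
\bigoplus_{\pi(x')=\pi(x)}P'_{x'}\longrightarrow P'_x .
$$
We thus have an exact sequence of test sheaves $0\to K\to L\to P'\to0$, split
on each stalk. It gives an exact sequence of functors
$$
\Ext^{q-1}(K,\cdot)\xrightarrow{\ \delta\ }\Ext^q(P',\cdot)
\longrightarrow\Ext^q(L,\cdot).
$$
By $(\dagger)$, $\Ext^q(L,F)$ can be killed. By $(*)$, the same will hold for
$\Ext^q(P',F)$ once we know that the functor $\operatorname{im}\delta$ is
effaceable.

If $q>1$, then $K$ is $(q-1)$-admissible by induction on $q$, and we are
done. If $q=1$, then $\operatorname{im}\delta$ is the cokernel of
$\Hom(L,\cdot)\to\Hom(K,\cdot)$. Given $G\in C(\A^n)$, the $R$-module
$N=\Hom(K,G)$ lies in $\N$ by Lemma~2.4. So $K\otimes N\to L\otimes N$ is a
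monomorphism in $C(\A^n)$. Let $G\to G'$ be its push-out along the evaluation
map $K\otimes N\to G$. Every $h:K\to G$ extends to a map $L\to G'$, namely
$s\mapsto s\otimes h$. Hence $G\to G'$ kills the cokernel. This finishes the
induction.
\end{proof}

\begin{lem}
Let $Q$ be a $q$-admissible test sheaf on a variety $Y$.
\begin{enumerate}
\item[\rm(a)] Let $\Phi$ be an exact $\Lambda$-linear functor from sheaves of
$\Lambda$-modules on $Y$ to those on $X$, which has a right adjoint $\Psi$
and takes $C(Y)$ into $C(X)$. Let $H\in C(X)$ satisfy $\Psi H\in C(Y)$ and
$\Rd^i\Psi H=0$ for $i>0$. Then $\Ext^q(\Phi Q,H)$ can be killed.
\item[\rm(b)] Let $j:U\to X$ be an open immersion, $f:U\to Y$ a finite
morphism, and $M$ a locally constant test sheaf on $U$. Then
$j_!(M\otimes f^*Q)$ is $q$-admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Being $\Lambda$-linear, $\Phi$ and $\Psi$ also act on sheaves of
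$R$-modules, and are adjoint there. Since $\Phi$ is exact, there is a map
$$
\Ext^q(Q,\Psi G)\longrightarrow\Ext^q(\Phi Q,G),
$$
natural in $G$. It is bijective for $G=H$, because $\Psi$ takes an injective
resolution of $H$ to one of $\Psi H$.

Choose $u:\Psi H\to J$ killing $\Ext^q(Q,\Psi H)$. Let $a:H\to G$ be the
push-out of $\Phi u$ along the counit $\Phi\Psi H\to H$. It is a monomorphism
in $C(X)$. The map $w:J\to\Psi G$ adjoint to $\Phi J\to G$ satisfies
$wu=\Psi a$. So $\Psi a$ induces zero on $\Ext^q(Q,\cdot)$, and by naturality
$a$ kills $\Ext^q(\Phi Q,H)$.

(b) The functor $\Phi=j_!(M\otimes f^*(\cdot))$ has the right adjoint
$\Psi=f_*(M^\vee\otimes j^*(\cdot))$. Both are exact and preserve
constructibility, by (F2) and because $\N$ is closed under finite sums and
direct summands. So (a) applies to every $H\in C(X)$.
\end{proof}

\begin{lem}
If $K$ is a test sheaf on $\A^n$ and $G\in C(\A^n)$, then $\Hom(K,G)$ lies in
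$\N$.
\end{lem}

\begin{proof}
A compact semi-algebraic set has a finite triangulation in which finitely
many prescribed semi-algebraic subsets are unions of open simplices
\cite[Theorem~9.2.1]{BCR}. Extend $K$ and $G$ by zero to
$S^{2n}=\C^n\cup\{\infty\}$, and triangulate so that both are constant on
each open simplex. Such sheaves are equivalent to functors on the finite
poset of simplices (see \cite[\S8.1]{KS}). Hence
$$
\Hom(K,G)=\ker\Bigl(\,\bigoplus_\sigma\Hom(K_\sigma,G_\sigma)\longrightarrow
\bigoplus_{\sigma<\tau}\Hom(K_\sigma,G_\tau)\Bigr).
$$
Each $\Hom(K_\sigma,G_\tau)$ is a direct summand of a finite power of a stalk
of $G$. So both sums lie in $\N$, and so does the kernel.
\end{proof}

\begin{remark}
No triangulation is needed if $\N$ is closed under submodules, as it is in
Theorem~1(b). Indeed $\Hom(K,G)$ embeds in the finite sum of the
$\Hom(K_x,G_x)$, with one point $x$ in each connected component of each
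stratum of a partition adapted to $K$ and $G$.
\end{remark}

\begin{proof}[Proof of Theorem 1(b)]
This is the usual consequence of effaceability. Every $P\in C(X)$ is now a
test sheaf. Write $\theta^q:Y^q(F)\to E^q(F)$ for the map from
$\Ext^q_{C(X)}(P,F)$ to $\Ext^q_{Sh(X)}(P,F)$. These maps are compatible with
long exact sequences, and $\theta^0$ is bijective. Let $q>0$, and assume
$\theta^{q-1}$ is bijective for all $F$. For a monomorphism $F\to G$ in
$C(X)$, the long exact sequences then show that $\theta^q$ induces a
bijection
$$
\ker\bigl(Y^q(F)\to Y^q(G)\bigr)\longrightarrow
\ker\bigl(E^q(F)\to E^q(G)\bigr).
$$
Every Yoneda class lies in the left side for some $G$: take the first arrow
of an extension representing it. Every class in $E^q(F)$ lies in the right
side for some $G$, by part (a). So $\theta^q$ is bijective.

The objects of $C(X)$ generate both $D^b(C(X))$ and $D^b_c(X)$ as
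triangulated categories. By the five lemma, the functor between them is fully
faithful, and it is then essentially surjective.
\end{proof}

\section{Cohomology and higher direct images}

\begin{proof}[Proof of Theorem 2]
For (b), take $\Lambda=\Z$ and $P=\Z_X$ in Theorem~2.2, so that
$\Ext^q(P,\cdot)=\Hh^q(X,\cdot)$. Kill the groups of degree
$1,\dots,2\dim X$ one after another. In higher degrees the cohomology of
every sheaf on $X(\C)$ vanishes.

Part (a) follows from Proposition~1.1 as in \cite[\S2]{No}. It is trivial for
$n=0$. For $n>0$, take $\pi$ and $F\to H$ from the proposition. By induction,
embed $\pi_*H$ in some $J\in C(\A^{n-1})$ without higher cohomology. Let
$H\to G$ be the push-out of $\pi^*\pi_*H\to\pi^*J$ along the counit
$\pi^*\pi_*H\to H$. These two monomorphisms have the same cokernel, and
$\Rd\pi_*$ turns the counit into an isomorphism. Hence
$\Rd\pi_*G\cong\Rd\pi_*\pi^*J\cong J$, and $G$ has no higher cohomology.
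\end{proof}

For Theorem~3, and only there, we quote the classical constructibility
theorem. It says that, with $R$ and $\N$ as in Theorem~1(b), the complexes
$\Rd f_*F$ and $\Rd\HHom(P,F)$ are bounded with constructible cohomology
whenever $P,F\in C(X)$. See \cite[Chapter~2]{Ac}; the version over $k$ is
recalled in \cite[3.4 and the proof of Theorem~5]{No}.

\begin{proof}[Proof of Theorem 3]
Let $(\Phi,\Psi)$ be $(f^*,f_*)$, or else $(P\otimes_R\cdot\,,\HHom(P,\cdot))$
with $Y=X$. In both cases $\Phi$ is exact and preserves constructibility. Let
$F\in C(X)$. By Theorem~1(b) on $Y$, we can represent $\Rd\Psi F$ by a
bounded complex in $C(Y)$. Let $J^\bullet$ be its subcomplex of terms of
degree $\geq1$. Then $u:J^\bullet\to\Rd\Psi F$ is surjective on cohomology
sheaves in all positive degrees.

Let $v:\Phi J^\bullet\to F$ be adjoint to $u$. By Theorem~1(b) on $X$, we can
write $v=s^{-1}w$, where
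$$
\Phi J^\bullet\xrightarrow{\ w\ }G^\bullet\xleftarrow{\ s\ }F
$$
are maps of bounded complexes in $C(X)$ and $s$ is a quasi-isomorphism.
Replacing $G^\bullet$ by $\tau_{\geq0}G^\bullet$, we may assume it has no
terms of negative degree. The projection $p:G^\bullet\to G^0$ is then a map
of complexes, and $a=ps:F\to G^0$ is a monomorphism. As $\Phi J^\bullet$ is
zero in degree $0$, we have $av=pw=0$. By adjunction
$\Rd\Psi(a)\circ u=0$, so $\Rd^q\Psi(a)=0$ for all $q>0$.
\end{proof}

\begin{thebibliography}{BCR}

\bibitem[Ac]{Ac} P.N. Achar, \emph{Perverse Sheaves and Applications to
Representation Theory}, Math. Surveys and Monographs {\bf 258}, Amer. Math.
Soc., 2021.

\bibitem[Ba]{Ba} O. Barrett, \emph{The derived category of the abelian
category of constructible sheaves}, arXiv:2005.10859.

\bibitem[Be]{Be} A.A. Beilinson, \emph{On the derived category of perverse
sheaves}, in $K$-theory, Arithmetic and Geometry, Lecture Notes in Math.
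{\bf 1289}, Springer, 1987, 27--41.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic
Geometry}, Ergebnisse der Mathematik (3) {\bf 36}, Springer, 1998.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds},
Grundlehren der mathematischen Wissenschaften {\bf 292}, Springer, 1990.

\bibitem[No]{No} M.V. Nori, \emph{Constructible sheaves}, in Algebra,
Arithmetic and Geometry (Mumbai, 2000), Tata Inst. Fund. Res. Stud. Math.
{\bf 16}, 2002, 471--491; arXiv:1808.02417.

\bibitem[RT]{RT} R. Ruimy and S. Tubach, \emph{Nori motives (and mixed Hodge
modules) with integral coefficients}, arXiv:2407.01462.

\bibitem[Tu]{Tu} S. Tubach, \emph{On the Nori and Hodge realisations of
Voevodsky motives}, arXiv:2309.11999.

\end{thebibliography}

\end{document}
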